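# Renormalized Feynman–Kac formula for the heat equation driven by fractional noise: the whole range $H<1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat equation with a multiplicative Gaussian noise that is fractional in time, with Hurst parameter $H<1/2$, and $\alpha$-Hölder in space. A Feynman–Kac formula is known for $2H+\alpha>1$. We prove that a renormalized formula holds for $2H+\alpha>1/2$, and that this bound is optimal. When the noise has stationary increments in space, we give for every $H$ a necessary and sufficient condition on its spectral measure. For a fractional Brownian field in space, the condition is $2H+\alpha>1/4$ if $d=1$, and it always holds if $d\ge2$.

## 1. Introduction

This paper concerns the equation
$$
\frac{\partial u}{\partial t}=\frac12\Delta u+u\,\frac{\partial W}{\partial t}(t,x),\qquad u(0,x)=u_0(x),\qquad x\in\mathbb R^d. \tag{1.1}
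$$
Here $u_0$ is bounded and measurable, $H\in(0,\frac12)$, and $W$ is a centered Gaussian field with covariance $\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})Q(x,y)$. We write $\alpha$ for the Hölder exponent of $x\mapsto W(1,x)\in L^2(\Omega)$.

Hu, Lu and Nualart [15] showed that
$$
u(t,x)=E^B\Big[u_0(B^x_t)\exp\int_0^tW(ds,B^x_{t-s})\Big] \tag{1.2}
$$
is a weak solution when $Q$ is $\gamma$-Hölder and $H>\frac12-\frac\gamma4$. In their setting $\alpha=\gamma/2$. Chen, Hu, Kalbasi and Nualart [4] extended the formula to all $\alpha\in(0,1]$ with $2H+\alpha>1$.

For $2H+\alpha\le1$ a counterterm is in general unavoidable (Remark 6.3). We therefore consider
$$
\frac{\partial u^\varepsilon}{\partial t}=\frac12\Delta u^\varepsilon+u^\varepsilon\big(\dot W^\varepsilon-c_\varepsilon(x)\big),\qquad \dot W^\varepsilon(t,x)=\frac{W(t+\varepsilon,x)-W(t-\varepsilon,x)}{2\varepsilon}, \tag{1.3}
$$
with $c_\varepsilon$ deterministic. We show that $u^\varepsilon(t,x)$ converges in every $L^p(\Omega)$, for all $t$, to
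$$
u(t,x)=\int u_0(\omega_t)\,{:}\exp\int_0^tW(ds,\omega_{t-s}){:}\ \mathbf Q^0_{t,x}(d\omega). \tag{1.4}
$$
The measure $\mathbf Q^0_{t,x}$ is deterministic, and the colons denote a Wick exponential (Definition 2.1). There are two main results.

* For a general covariance, (1.4) holds when $2H+\alpha>\frac12$ (Theorem 3.2). In the notation of [15] this is $H>\frac14-\frac\gamma4$. The bound cannot be lowered (Corollary 6.2).
* Suppose that $W$ has stationary increments in space, with spectral measure $\mu$. For every $H\in(0,\frac12)$, formula (1.4) holds with constant counterterms **if and only if**
$$
\iint_{|\xi|,|\eta|>1}\frac{|\xi|^{1-4H}\,|\eta|^{1-4H}}{1+|\xi-\eta|^2}\,\mu(d\xi)\,\mu(d\eta)<\infty \tag{1.5}
$$
(Theorems 5.4 and 6.1).

For a fractional Brownian field of index $\alpha$ in space, (1.5) reads $2H+\alpha>\frac14$ when $d=1$. It holds for all $H$ and $\alpha$ when $d\ge2$.

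Our noise has parabolic regularity $2H+\alpha-2$. For the related noise $\partial_t\partial_{x_1}\cdots\partial_{x_d}W$, Chen, Deya, Ouyang and Tindel constructed the renormalized solution above regularity $-\frac43$ [6] and studied its moments [7]. Deya [9] recently reached $-\frac32$ by a Feynman–Kac argument, for $d=1$ and temporal Hurst index larger than $\frac12$. X. Chen [5] treated the Skorohod equation with noise rough in time.

We reach $-\frac32$ without any spatial homogeneity. For the fractional field we reach $-\frac74$ if $d=1$, which is the threshold in Hoshino's work on the KPZ equation [14], and the critical value $-2$ if $d\ge2$. General results on regularity structures, such as [3], cover subcritical stationary noises under power-counting assumptions. As far as we know, they give no moment bounds or Feynman–Kac formula in this range.

Section 3 uses Varadhan's centering of the self-interaction [18], as do [7, 9, 13]. The annealed path measure appears in this context in [12]. To go below $2H+\alpha=\frac12$, we do not look for a density of this measure with respect to Wiener measure. We construct it scale by scale, in the spirit of [2, 19], using a Fourier norm similar to those in contraction proofs of central limit theorems (see [10]). The Wick exponential in (1.4) is a multiplicative chaos on path space (see [17]).

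As in [6, 9], a solution means the limit of (1.3). We do not claim that the limit is itself Stratonovich integrable in the sense of [15]. For $H\le\frac16$ even the symmetric integral $\int(B^H)^2\,d^\circ B^H$ fails to exist [8]. Our nonexistence statements concern $L^2$ limits with constant counterterms.

Section 2 sets out the hypotheses and the meaning of (1.4). Section 3 treats general covariances. Section 4 constructs the path measure under stationarity. Sections 5 and 6 prove that (1.5) is sufficient and necessary. Three auxiliary lemmas are in the Appendix.

## 2. Preliminaries

Put $\Phi(x)=W(1,x)\in L^2(\Omega)$, so that $Q(x,y)=\langle\Phi(x),\Phi(y)\rangle$. We use two hypotheses.

**(Q)** There are $\alpha\in(0,1)$ and $0\le M<\min(4H,2-2\alpha)$ such that
$$\|\Phi(x)-\Phi(y)\|^2\le C(1+|x|+|y|)^M|x-y|^{2\alpha}.$$

**(S)** Hypothesis (Q) holds with $M=0$, and
$$\|\Phi(x)-\Phi(y)\|^2=\int|e^{i\xi\cdot x}-e^{i\xi\cdot y}|^2\mu(d\xi)$$
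for a symmetric measure $\mu$ on $\mathbb R^d\setminus\{0\}$ with $\int(1\wedge|\xi|^2)\,d\mu<\infty$.

The case $M=0$ of (Q) is the hypothesis of [4]. Remark 3.3 explains why $M$ must be restricted.

Fix an arbitrary horizon $T\ge2$. Constants may depend on $H,Q,d,T$ and on a bounded set containing the starting points of the paths. Unless indicated, they do not depend on the regularization parameters, which lie in $(0,1]$. We often use the following fact: if $\|F\|_p\le Cp^\theta$ for all $p\ge2$, with $\theta<1$, then $Ee^{\lambda|F|}\le C(\lambda)$ for every $\lambda$.

Let $\rho_\delta=(2\delta)^{-1}\mathbf 1_{[-\delta,\delta]}$, and set
$$
\Lambda_{0,0}(r)=H\operatorname{sgn}(r)|r|^{2H-1},\qquad \Lambda_{\delta,\delta'}=\Lambda_{0,0}*\rho_\delta*\rho_{\delta'},\qquad k_{\delta,\delta'}=-\Lambda_{\delta,\delta'}'.
$$
Then $E[\dot W^\delta(s,x)\dot W^{\delta'}(s',y)]=-k_{\delta,\delta'}(s-s')Q(x,y)$. Also $k_{0,0}(r)=H(1-2H)r^{2H-2}$ for $r>0$. We drop the indices when they are clear.

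By Lemma A.1, for $\beta>1-2H$,
$$
|\Lambda(s)|\le\int_s^\infty|k|\le Cs^{2H-1},\qquad \int_0^Lr^\beta|k(r)|\,dr\le CL^{\beta+2H-1}. \tag{2.1}
$$
Moreover, for $s>0$, as $\delta,\delta'\to0$,
$$
\int_s^\infty|k_{\delta,\delta'}-k_{0,0}|\to0,\qquad \int_0^Tr^\beta|k_{\delta,\delta'}-k_{0,0}|\,dr\to0. \tag{2.2}
$$

For a continuous path $\omega$, let $X^\delta(\omega)=\int_0^t\dot W^\delta(t-s,\omega_s)\,ds$. The kernel $k$ is even and $\int_0^sk=-\Lambda(s)$. Hence the covariance of $X^\delta(\omega)$ and $X^{\delta'}(\omega')$ is (compare [4])
$$
\Gamma_{\delta,\delta'}(\omega,\omega')=\mathcal B_{\delta,\delta'}(\omega,\omega')+\int_0^tk_{\delta,\delta'}(r)S_r(\omega,\omega')\,dr, \tag{2.3}
$$
where
$$
\mathcal B_{\delta,\delta'}=\int_0^t[\Lambda(s)+\Lambda(t-s)]\,Q(\omega_s,\omega'_s)\,ds,
$$
$$
S_r=\int_0^{t-r}\langle\Phi(\omega_{s+r})-\Phi(\omega_s),\Phi(\omega'_{s+r})-\Phi(\omega'_s)\rangle\,ds .
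$$

Let $\mathbf P_{t,x}$ be Wiener measure on $C([0,t];\mathbb R^d)$ started at $x$. Define
$$
\mathbf Q^\varepsilon_{t,x}(d\omega)=\exp\Big(\tfrac12\Gamma_{\varepsilon,\varepsilon}(\omega,\omega)-\int_0^tc_\varepsilon(\omega_s)ds\Big)\mathbf P_{t,x}(d\omega),
$$
$$
U^{\varepsilon,\delta}(t,x)=\int u_0(\omega_t)\,e^{X^\delta(\omega)-\frac12\Gamma_{\delta,\delta}(\omega,\omega)}\,\mathbf Q^\varepsilon_{t,x}(d\omega).
$$
Then $u^\varepsilon=U^{\varepsilon,\varepsilon}$ is the classical Feynman–Kac solution of (1.3). Integrating out $W$ gives
$$
E\prod_{i=1}^nU^{\varepsilon_i,\delta_i}(t,x_i)=\int\prod_iu_0(\omega^i_t)\,\exp\Big(\sum_{i<j}\Gamma_{\delta_i,\delta_j}(\omega^i,\omega^j)\Big)\prod_i\mathbf Q^{\varepsilon_i}_{t,x_i}(d\omega^i). \tag{2.4}
$$

**Definition 2.1.** The *renormalized Feynman–Kac formula holds* with counterterms $c_\varepsilon$ if the following statements are true for all $t>0$, all starting points and all bounded measurable $u_0$.

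1. $\mathbf Q^\varepsilon_{t,x}$ converges weakly to a finite nonzero measure $\mathbf Q^0_{t,x}$.
2. $u^\varepsilon(t,x)$ and $U^{0,\delta}(t,x)$ converge in every $L^p(\Omega)$, $p<\infty$, to the same limit $u(t,x)$. Their moments are bounded locally uniformly in $(t,x)\in[0,\infty)\times\mathbb R^d$.
3. $\Gamma_{\delta,\delta}$ converges in $\mathbf Q^0_{t,x}\otimes\mathbf Q^0_{t,y}$-measure to a functional $\Gamma$, and
$$
E\prod_{i=1}^nu(t,x_i)=\int\prod_iu_0(\omega^i_t)\exp\Big(\sum_{i<j}\Gamma(\omega^i,\omega^j)\Big)\prod_i\mathbf Q^0_{t,x_i}(d\omega^i). \tag{2.5}
$$

The right side of (1.4) means $\lim_{\delta\to0}U^{0,\delta}(t,x)$. By statement 2, we may pass to the limit in the weak form of (1.3). For $\varphi\in C_0^\infty(\mathbb R^d)$ this gives
$$
\int(u(t,x)-u_0(x))\varphi\,dx=\frac12\int_0^t\!\!\int u\,\Delta\varphi\,dx\,ds+\lim_{\varepsilon\to0}\int_0^t\!\!\int u^\varepsilon(\dot W^\varepsilon-c_\varepsilon)\varphi\,dx\,ds .
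$$

**Remark 2.2.** Suppose that statement 1 holds and that $\Gamma$ exists. Suppose also that the right side of (2.4) is bounded, uniformly in $\varepsilon_i\ge0$, $\delta_i>0$ and locally uniformly in $t,x_i$, and that it tends to the right side of (2.5) as all parameters tend to $0$. Then $U^{\varepsilon,\delta}$ is Cauchy in $L^2$ and bounded in every $L^p$. Hence the formula holds.

## 3. Feynman–Kac formula for a general covariance

Assume (Q). Let $p_r$ be the heat kernel, and put $\psi_r(x)=\int p_r(y)\|\Phi(x+y)-\Phi(x)\|^2dy$.

**Lemma 3.1.** *Let $B,B'$ be independent Brownian motions. Let $\Sigma_r$ be either $S_r(B,B')$ or $S_r(B,B)-\int_0^{t-r}\psi_r(B_s)\,ds$. For $p\ge2$ and $\beta\in[\alpha,\alpha+\frac12]$,*
$$\|\Sigma_r\|_p\le Cp^{M/2}(pr)^\beta .$$

*Proof.* Write $\Sigma_r=\int_0^{t-r}Y_s\,ds$, and let $(\mathcal F_s)$ be the filtration of $(B,B')$. The variable $Y_s$ is $\mathcal F_{s+r}$-measurable, and $\|Y_s\|_p\le Cp^{M/2}(pr)^\alpha$. This gives the case $\beta=\alpha$.

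We claim that for $v\le s$,
$$
\|E[Y_s\mid\mathcal F_v]\|_p\le Cp^{M/2}r^\alpha\big(1+(s-v)/r\big)^{\alpha-2}. \tag{3.1}
$$
For the second choice of $\Sigma_r$, the conditional expectation is zero. For the first, it equals $\langle G_{s-v}(B_v),G_{s-v}(B'_v)\rangle$, where $G_w=p_{w+r}*\Phi-p_w*\Phi$. Since $\partial_wp_w$ has integral zero,
$$\|\partial_wp_w*\Phi(x)\|\le C(1+|x|)^{M/2}w^{\alpha/2-1}.$$
Hence $\|G_w(x)\|\le C(1+|x|)^{M/2}r^{\alpha/2}(1+w/r)^{\alpha/2-1}$, which proves (3.1).

Because $\alpha<1$, the integral of the bound (3.1) over $s\ge v$ is at most $Cp^{M/2}r^{1+\alpha}$. In particular $|E\Sigma_r|\le Cr^{1+\alpha}$.

For $0\le j\le t/r$, let $D_j=E[\Sigma_r\mid\mathcal F_{(j+1)r}]-E[\Sigma_r\mid\mathcal F_{jr}]$. Times $s\le(j-1)r$ do not contribute to $D_j$. We use the bound on $Y_s$ for $|s-jr|\le r$, and (3.1) for larger $s$. This gives $\|D_j\|_p\le Cp^{M/2}\,r(pr)^\alpha$.

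Martingale differences satisfy $\|\sum D_j\|_p^2\le(p-1)\sum\|D_j\|_p^2$ for $p\ge2$ [16]. This yields the case $\beta=\alpha+\frac12$. The other cases follow by taking geometric means. ∎

**Theorem 3.2.** *Assume (Q) and $2H+\alpha>\frac12$. Then the renormalized Feynman–Kac formula holds with*
$$c_\varepsilon(x)=\frac12\int_0^1k_{\varepsilon,\varepsilon}(r)\,\psi_r(x)\,dr,$$
*and $\mathbf Q^0_{t,x}$ is equivalent to Wiener measure. Under (S), $c_\varepsilon$ is constant.*

*Proof.* The hypotheses allow us to choose $\beta\in[\alpha,\alpha+\frac12]$ with $1-2H<\beta<1-M/2$. Put $\theta=\beta+M/2<1$.

By (2.3), $\mathbf Q^\varepsilon_{t,x}=e^{F_\varepsilon}\mathbf P_{t,x}$, where
$$
2F_\varepsilon=\mathcal B_{\varepsilon,\varepsilon}(B,B)+\int_0^tk_{\varepsilon,\varepsilon}(r)\Sigma_r\,dr+\int_0^t\!\int_1^{t-s}k_{\varepsilon,\varepsilon}(r)\psi_r(B_s)\,dr\,ds .
$$
Here $\Sigma_r$ is the centered functional of Lemma 3.1, and the inner integral in the last term is oriented.

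We have $|Q(x,y)|\le C(1+|x|+|y|)^{M+2\alpha}$ and $\psi_r(x)\le C(1+|x|)^M$. By (2.1) and Lemma 3.1, each of the three terms has $L^p$ norm at most $Cp^\theta$. By (2.2) and dominated convergence, each converges in $L^2$. The same two conclusions hold for $\Gamma_{\delta,\delta'}(B,B')$ when $B$ and $B'$ are independent.

Now write (2.4) as an expectation over $n$ independent Brownian motions. The exponent converges in $L^2$ and has bounded exponential moments of every order. The case $n=1$ gives statement 1, with $\mathbf Q^0_{t,x}=e^{F_0}\mathbf P_{t,x}$ and $F_0=\lim F_\varepsilon$. Remark 2.2 completes the proof. ∎

If $2H+\alpha>1$, the same proof works with $\beta=\alpha$ and $c_\varepsilon=0$. In that case $X^\delta(B)$ converges in $L^2$, and we recover (1.2).

**Remark 3.3.** Any $M<2$ is allowed in [15], but this is too much growth for moments to exist. Take $d=1$ and $Q(x,y)=w(x)w(y)\cos(x-y)$, with $w(x)=(1+x^2)^{M/4}$ and $1+2H<M<2$.

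Add a large drift $v$ to $B$. The lags $r\in[1/v,2/v]$ in (2.3) then give $E\,\Gamma_{0,0}\ge cv^{M+1-2H}$ at $t=1$. By the Cameron–Martin formula and Jensen's inequality,
$$\log Ee^{\Gamma_{0,0}(B,B)/2}\ge c'v^{M+1-2H}-v^2/2\to\infty .$$
So (1.2) has infinite mean for $u_0\equiv1$. We have not optimized the bound on $M$ in (Q).

## 4. The annealed path measure

Assume (S) from now on. Condition (1.5) is not used in this section.

For $N\ge1$, let $\mu_N=\mathbf 1_{\{|\xi|>N\}}\mu$. This is a finite measure, whose mass we denote by $|\mu_N|$. Put
$$
a_L(\xi)=\iint_{0<s<s'<L}k(s'-s)\big(e^{i\xi\cdot\omega_{s'}}-e^{i\xi\cdot\omega_s}\big)\big(e^{-i\xi\cdot\omega'_{s'}}-e^{-i\xi\cdot\omega'_s}\big)\,ds\,ds' .
$$
By polarization, the last term of (2.3) equals $\int a_t(\xi)\,\mu(d\xi)$. We split
$$
\Gamma_{\delta,\delta'}=\mathcal R^N_{\delta,\delta'}+A^N_{\delta,\delta'},\qquad A^N_{\delta,\delta'}=\int a_t(\xi)\,\mu_N(d\xi). \tag{4.1}
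$$

Let $V^\varepsilon_L(\omega)=\frac12\int a_L\,d\mu_1$, computed with $\omega'=\omega$ and $k=k_{\varepsilon,\varepsilon}$. It depends only on the increments of $\omega$. With $\mathbf P_L=\mathbf P_{L,0}$, define
$$
Z^\varepsilon_L=\mathbf P_L(e^{V_L^\varepsilon}),\qquad \nu^\varepsilon_L=e^{V^\varepsilon_L}\,\mathbf P_L/Z^\varepsilon_L .
$$
The measure $\nu_L^\varepsilon$ is symmetric, that is, invariant under $\omega\mapsto-\omega$.

A *character* is a functional $\exp(i\int f\cdot d\omega)$, where $f$ is a real step function. Let $\|F\|_{\mathcal A}$ be the infimum of the total variations of the complex measures that represent $F$ as an integral of characters. This norm is submultiplicative and dominates the supremum norm. For pairs of paths we use products of two characters in the same way.

Cut $[0,L]$ into $n$ intervals of lengths $L_j$, and identify a path with its $n$ pieces, each translated to start at $0$. Then $V_L^\varepsilon=\sum_jV^\varepsilon_{L_j}+R^\varepsilon$, where $R^\varepsilon$ collects the pairs $(s,s')$ separated by a cut. For a given lag $r=s'-s$, the corresponding $s$ form a set of measure at most $nr$. Hence (2.1) and (2.2), with $\beta=1$, give a constant $C_*\ge1$ such that
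$$
\|R^\varepsilon\|_{\mathcal A}\le C_*nL^{2H},\qquad \|R^\varepsilon-R^{\varepsilon'}\|_{\mathcal A}\to0\quad(\varepsilon,\varepsilon'\to0). \tag{4.2}
$$
Write $\pi^R=e^R\pi/\pi(e^R)$. Then $\nu_L^\varepsilon=(\bigotimes_j\nu^\varepsilon_{L_j})^{R^\varepsilon}$, and so
$$
e^{-2C_*nL^{2H}}\bigotimes_j\nu^\varepsilon_{L_j}\ \le\ \nu^\varepsilon_L\ \le\ e^{2C_*nL^{2H}}\bigotimes_j\nu^\varepsilon_{L_j}. \tag{4.3}
$$

For a signed measure $\sigma$ and a complex step function $h$, let $\hat\sigma(h)=\int\exp(i\int h\cdot d\omega)\,d\sigma$. With $|\cdot|_2$ the norm of $L^2[0,L]$, define
$$
\|\sigma\|_*=\sup\{|\hat\sigma(f+ig)|:\ f,g\text{ real step functions},\ |g|_2\le1\}.
$$
Note that $|\hat{\mathbf P}_L(f+ig)|=e^{(|g|_2^2-|f|_2^2)/2}$ and $\|F\sigma\|_*\le\|F\|_{\mathcal A}\|\sigma\|_*$.

Let $\pi,\pi'$ be probability measures with $\|\pi'\|_*\le b$. Let $R,R'$ be real with $\mathcal A$-norms at most $\varrho$. Then
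$$\|e^R\pi-e^{R'}\pi'\|_*\le e^\varrho\big(\|\pi-\pi'\|_*+b\|R-R'\|_{\mathcal A}\big).$$
The same bound holds for the difference of the two total masses, and each mass is at least $e^{-\varrho}$. Therefore
$$
\|\pi^R-(\pi')^{R'}\|_*\le e^{4\varrho}(1+b)\big(\|\pi-\pi'\|_*+b\|R-R'\|_{\mathcal A}\big). \tag{4.4}
$$

The point of the next lemma is that its constant does not depend on the number of pieces.

**Lemma 4.1.** *For every $m$ there is $\kappa_m\in(0,\frac1{20}]$ with the following property. If $\pi,\pi'$ are symmetric probability measures within $\|\cdot\|_*$-distance $\kappa_m$ of $\mathbf P_L$, then*
$$\|\pi^{\otimes m}-(\pi')^{\otimes m}\|_*\le5\,\|\pi-\pi'\|_* .$$

*Proof.* Let $\sigma=\pi-\pi'$. For $h\neq0$, the function $w\mapsto\hat\sigma(wh)$ is holomorphic on $|w|<1/|h|_2$. It is even, vanishes at $0$, and is bounded by $\|\sigma\|_*$. The Schwarz lemma gives
$$|\hat\sigma(h)|\le\|\sigma\|_*\,(1\wedge|h|_2^2)\qquad\text{whenever }|\operatorname{Im}h|_2\le1.$$

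Now let $h$ have pieces $h_j=f_j+ig_j$, with $\sum|g_j|_2^2\le1$. Put $y_j=1\wedge|f_j|_2^2$ and $Y=\sum y_j$. Choose $\kappa_m$ so that $(2+\kappa_m)^{m-1}-2^{m-1}\le1/m$. Then
$$
\prod_{i\ne j}\big(|\hat{\mathbf P}_L(h_i)|+\kappa_m\big)\le e^{1-Y/2}+\frac1m .
$$
By telescoping, the difference of the two products at $h$ is at most
$$
\|\sigma\|_*\sum_j(1\wedge|h_j|_2^2)\Big(e^{1-Y/2}+\frac1m\Big)\le\|\sigma\|_*\big((Y+1)e^{1-Y/2}+1\big)\le5\|\sigma\|_*. \qquad∎
$$

Fix, once and for all,
$$K=15e^4,\qquad m\text{ with }m^{2H}\ge2K,\qquad K_1=2KC_*m,$$
and $L_0\le1$ with $K_1L_0^{2H}\le\kappa_m$.

**Proposition 4.2.** *We have $\|\nu^\varepsilon_L-\mathbf P_L\|_*\le CL^{2H}$ for $L\le T$, and one can take $C=K_1$ for $L\le L_0$. Moreover $\|\nu^\varepsilon_L-\nu_L^{\varepsilon'}\|_*\to0$ as $\varepsilon,\varepsilon'\to0$.*

*Proof.* For $\pi,\pi'$ as in Lemma 4.1, we have $\|(\pi')^{\otimes m}\|_*\le e^{1/2}+\frac14\le2$. So, if $R,R'$ have norm at most $1$, Lemma 4.1 and (4.4) give
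$$
\big\|(\pi^{\otimes m})^R-((\pi')^{\otimes m})^{R'}\big\|_*\le K\big(\|\pi-\pi'\|_*+\|R-R'\|_{\mathcal A}\big). \tag{4.5}
$$

For fixed $\varepsilon$, we have $\|V_L^\varepsilon\|_{\mathcal A}\le C_\varepsilon L^2$. Hence the bound $K_1L^{2H}$ holds for all sufficiently small $L$. Suppose that it holds at $L/m$, where $L\le L_0$. Apply (4.5) with $\pi'=\mathbf P_{L/m}$ and $R'=0$:
$$
\|\nu^\varepsilon_L-\mathbf P_L\|_*\le K\big(K_1m^{-2H}+C_*m\big)L^{2H}\le K_1L^{2H}.
$$
By induction the bound holds for all $L\le L_0$.

Let $D(L)=\limsup_{\varepsilon,\varepsilon'\to0}\|\nu^\varepsilon_L-\nu^{\varepsilon'}_L\|_*$. By (4.2) and (4.5), $D(L)\le KD(L/m)$ for $L\le L_0$. Thus
$$D(L)\le 2K_1L^{2H}(Km^{-2H})^n\quad\text{for every }n,$$
and so $D(L)=0$.

For $L_0<L\le T$, cut into $\lceil T/L_0\rceil$ equal pieces, telescope, and apply (4.4) once. ∎

**Lemma 4.3.**

(a) *Under $\nu_L^\varepsilon$ we have $\|\omega_{s'}-\omega_s\|_p\le C\sqrt{p|s'-s|}$ for $p\ge2$. As $\varepsilon\to0$, $\nu^\varepsilon_L$ converges weakly to a probability measure $\nu^0_L$.*

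(b) *For each $L$, the density of $\omega_L$ under $\nu_L^\varepsilon$ is bounded in $L^2(\mathbb R^d)$, uniformly in $\varepsilon$.*

(c) *The functions $\ell_\varepsilon(t)=\log Z^\varepsilon_t-t\log Z^\varepsilon_1$ are uniformly bounded on $[0,T]$ and converge pointwise to a function $\ell_0$.*

*Proof.* (a) Let $\lambda\ge1$, and let $v$ be a unit vector. Cut $[0,L]$ into $n=\lceil\lambda^2\rceil$ equal pieces. By (4.3) and Proposition 4.2,
$$\nu_L^\varepsilon\big(e^{\lambda v\cdot\omega_L/\sqrt L}\big)\le e^{Cn}\|\nu^\varepsilon_{L/n}\|_*^n\le e^{C'\lambda^2}.$$
This proves the moment bound for $\omega_L$. Cutting at $s$ and $s'$ gives it for every increment. Tightness follows, and the characteristic functions converge by Proposition 4.2.

(b) Identify $\zeta\in\mathbb R^d$ with a constant step function, and let $y_L=L^{d/2}\int|\hat\nu_L^\varepsilon(\zeta)|^2d\zeta$. By (4.3) and Plancherel's theorem,
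$$y_{2L}\le CL^{d/2}\int|\hat\nu_L^\varepsilon(\zeta)|^4\,d\zeta.$$
On $\{L|\zeta|^2>\varrho\}$ we have $|\hat\nu^\varepsilon_L(\zeta)|\le e^{-\varrho/2}+CL^{2H}$. Taking $\varrho$ large, we get $y_{2L}\le C'+\frac12y_L$ for all $L$ below a threshold independent of $\varepsilon$. For fixed $\varepsilon$, $y_L$ stays bounded as $L\to0$. Hence $y_L\le2C'$ for small $L$. Larger $L$ follow from (4.3).

(c) We have
$$\Delta_\varepsilon(s,t):=\ell_\varepsilon(s+t)-\ell_\varepsilon(s)-\ell_\varepsilon(t)=\log(\nu_s^\varepsilon\otimes\nu_t^\varepsilon)(e^{R^\varepsilon}).$$
This is uniformly bounded and converges, by (4.2) and (a). Since $\ell_\varepsilon(1)=0$, for $t\in[0,1)$ we have
$$
2\ell_\varepsilon(t)=\ell_\varepsilon(2t\bmod1)+\mathbf 1_{\{2t\ge1\}}\Delta_\varepsilon(1,2t-1)-\Delta_\varepsilon(t,t).
$$
For fixed $\varepsilon$, the function $\ell_\varepsilon$ is bounded. Iterating, we express $\ell_\varepsilon(t)$ as a series whose $j$th term is $O(2^{-j})$ and converges as $\varepsilon\to0$. Values $t\ge1$ follow from the definition of $\Delta_\varepsilon$. ∎

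The inequalities (4.3), the bounds in (a) and (b), and the bound of Proposition 4.2 on real step functions all pass to $\varepsilon=0$. Let $\nu^\varepsilon_{t,x}$ be the translate of $\nu_t^\varepsilon$ by $x$. With $c_\varepsilon=\log Z_1^\varepsilon$, we have
$$
\mathbf Q^\varepsilon_{t,x}=\exp\big(\ell_\varepsilon(t)+\tfrac12\mathcal R^1_{\varepsilon,\varepsilon}(\omega,\omega)\big)\,\nu^\varepsilon_{t,x}. \tag{4.6}
$$

**Proposition 4.4.** *Let $(\omega,\omega')$ have any joint law with marginals $\nu^\varepsilon_{t,x}$ and $\nu^{\varepsilon'}_{t,y}$, where $\varepsilon,\varepsilon'\ge0$. For fixed $N$, the following statements hold uniformly over such laws.*

(a) *All exponential moments of $\mathcal R^N_{\delta,\delta'}$ are bounded.*

(b) *For every $\theta>0$, there is a fixed continuous functional within $L^2$-distance $\theta$ of $\mathcal R^N_{\delta,\delta'}$ for all small $\delta,\delta'$.*

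*Consequently, (4.6) converges weakly to a finite measure $\mathbf Q^0_{t,x}\ge e^{\ell_0(t)}\nu^0_{t,x}$.*

*Proof.* Choose $\beta$ with $\max(\alpha,1-2H)<\beta<1$. Then
$$\int_{|\xi|\le N}|e^{i\xi\cdot z}-1|^2d\mu\le C_N\min(|z|^{2\alpha},|z|^2)\le C_N|z|^{2\beta}.$$
Let $S^{\le N}_r$ be the contribution of $|\xi|\le N$ to $S_r$. By Cauchy–Schwarz and Lemma 4.3(a), $\|S_r^{\le N}\|_p\le C_N(pr)^\beta$.

Since $\mathcal R^N=\mathcal B+\int_0^tk(r)S_r^{\le N}dr$, the bounds (2.1) give $\|\mathcal R^N\|_p\le C_Np^\beta$. This proves (a).

For (b), take $\mathcal B_{0,0}+\int_\tau^tk_{0,0}(r)S^{\le N}_r\,dr$ with $\tau$ small, and use (2.2). These functionals are nonnegative when $\omega=\omega'$. The last assertion therefore follows from Lemma 4.3 and Lemma A.3. ∎

## 5. Validation of the formula under the spectral condition

Until Theorem 5.4, assume $H<\frac14$ and (1.5). Let $\omega,\omega'$ start at $0$ and have joint law $\boldsymbol\nu_L=\nu^\varepsilon_L\otimes\nu_L^{\varepsilon'}$. Take $k=k_{\delta,\delta'}$, with all four parameters positive.

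Cut $[0,L]$ into $n$ pieces. Let $z_j$ be the value of $\omega-\omega'$ at the left end of the $j$th piece. Let $a^{(j)}$ be the functional $a$ of that piece. As in (4.2),
$$
a_L(\xi)=\sum_{j=1}^ne^{i\xi\cdot z_j}a^{(j)}(\xi)+q(\xi),\qquad\|q(\xi)\|_{\mathcal A}\le CnL^{2H}. \tag{5.1}
$$
Also, by Lemma 4.3(a) and (2.1),
$$
\|a_L(\xi)\|_2\le C|\xi|^2L^{1+2H}. \tag{5.2}
$$

**Lemma 5.1.** *For $L\le L_0$, every $\xi$, and every character $\chi$ of the pair, $|\boldsymbol\nu_L(a_L(\xi)\chi)|\le CL^{2H}$.*

*Proof.* Fix $\xi$, and let $b_L$ be the supremum of the left side over $\chi$. If $L|\xi|^2<16m$, the claim follows from (5.2).

Otherwise, cut into $m$ equal pieces. The density of $\boldsymbol\nu_L$ with respect to $\boldsymbol\nu_{L/m}^{\otimes m}$ has $\mathcal A$-norm at most $e^4$. So, up to this factor, we may work with the product measure.

Write $\nu=\nu^\varepsilon_{L/m}$. Let $f_1,\dots,f_m$ be the pieces of the step function of $\chi$ that acts on $\omega$. The $j$th term of (5.1) contributes at most
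$$
b_{L/m}\prod_{i<j}|\hat\nu(f_i+\xi)|\prod_{i>j}|\hat\nu(f_i)| .
$$
For each $i$, we have $|f_i+\xi|_2+|f_i|_2\ge|\xi|\sqrt{L/m}\ge4$. By Proposition 4.2, at least one of $|\hat\nu(f_i+\xi)|$ and $|\hat\nu(f_i)|$ is at most $e^{-2}+\kappa_m<\frac12$.

Let $n_j$ be the number of factors smaller than $\frac12$ in the $j$th product. For $j<j'$, every index strictly between $j$ and $j'$ is counted in $n_j$ or in $n_{j'}$. Hence $n_j+n_{j'}\ge j'-j-1$. If $j_0$ minimizes $n_j$, then $2n_j\ge|j-j_0|-1$, and so $\sum_j2^{-n_j}\le9$. It follows that
$$b_L\le e^4\big(9b_{L/m}+CmL^{2H}\big)\le Kb_{L/m}+C'L^{2H}.$$
Since $Km^{-2H}\le\frac12$, the claim follows by induction on the scale. ∎

Put $A_L(z)=\int e^{i\xi\cdot z}a_L(\xi)\,\mu_N(d\xi)$. This is real, and $A_t(x-y)$ is the functional $A^N$ of (4.1) for paths started at $x$ and $y$.

**Proposition 5.2.** *For $L\le L_0$, we have $\sup_z\boldsymbol\nu_L(A_L(z)^2)\le C\,\Theta_N(L)$, where $C$ does not depend on $N$ and*
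$$
\Theta_N(L)=L^{4H}|\mu_N|^2+\iint\frac{(|\xi||\eta|)^{1-4H}}{L^{-1}+|\xi-\eta|^2}\,\mu_N(d\xi)\,\mu_N(d\eta).
$$

*Proof.* *Step 1. A recursion.* Let $F_L(z)=\boldsymbol\nu_L(A_L(z)^2)$. Let $\Pi_LF(z)=\boldsymbol\nu_L\big(F(z+\omega_L-\omega'_L)\big)$.

Cut $[0,2L]$ in half. The integrand $A_{2L}(z)^2$ is nonnegative, so (4.3) lets us pass to the product measure at the cost of a factor $e^{CL^{2H}}$. Expanding the square by (5.1) gives
$$
F_{2L}\le e^{CL^{2H}}\big[(1+\Pi_L)F_L+G_L\big], \tag{5.3}
$$
where
$$
G_L(z)=\iint e^{i(\xi+\eta)\cdot z}g_L(\xi,\eta)\,\mu_N(d\xi)\mu_N(d\eta).
$$
Here, with $\tilde a(\xi)=e^{i\xi\cdot z_2}a^{(2)}(\xi)$,
$$
g_L(\xi,\eta)=\boldsymbol\nu_L^{\otimes2}\Big(2a^{(1)}(\xi)\tilde a(\eta)+2\big(a^{(1)}(\xi)+\tilde a(\xi)\big)q(\eta)+q(\xi)q(\eta)\Big).
$$

The two pieces are independent, $e^{i\eta\cdot z_2}$ is a character of the first piece, and $\|q\|_{\mathcal A}\le CL^{2H}$. So Lemma 5.1 bounds each term by $CL^{4H}$. Cauchy–Schwarz, (4.3) and (5.2) also bound each term by $C|\xi|^2|\eta|^2L^{2+4H}$. Thus
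$$
|g_L(\xi,\eta)|\le CL^{4H}\big(1\wedge L^2|\xi|^2|\eta|^2\big). \tag{5.4}
$$

*Step 2. Iteration.* Let $L_j=2^{-j}L$ for $j\ge1$. The operators $1+\Pi_{L_j}$ preserve pointwise inequalities, and $\prod_je^{CL_j^{2H}}$ is bounded. For fixed $\delta,\delta'$ the kernel $k$ is bounded, so $2^n\sup F_{L_n}\le C_{\delta,\delta'}2^nL_n^4\to0$. Iterating (5.3) therefore gives
$$
F_L(z)\le C\sum_{j\ge1}\Big|\prod_{1\le i<j}(1+\Pi_{L_i})\,G_{L_j}(z)\Big| .
$$

The operator $\Pi_{L_i}$ multiplies $e^{i\zeta\cdot z}$ by a number of modulus at most $e^{-L_i|\zeta|^2/2}+CL_i^{2H}$, by Proposition 4.2. So the multiplier of the product is bounded by a constant times
$$
\prod_{1\le i<j}\big(1+e^{-L_i|\zeta|^2/2}\big)=\sum_{n=0}^{2^{j-1}-1}e^{-nL_j|\zeta|^2}\le1+\frac{2}{L_j(L^{-1}+|\zeta|^2)} .
$$

Now use (5.4) with $\zeta=\xi+\eta$. We have $\sum_jL_j^{4H}\le CL^{4H}$. Since $H<\frac14$, we also have
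$$\sum_jL_j^{4H-1}\big(1\wedge L_j^2|\xi|^2|\eta|^2\big)\le C(|\xi||\eta|)^{1-4H}.$$
The symmetry of $\mu$ lets us replace $\eta$ by $-\eta$, and the result follows. ∎

By (1.5) and dominated convergence, $\Theta_1(L)\to0$ as $L\to0$, and $\Theta_N(L_0)\to0$ as $N\to\infty$.

**Proposition 5.3.** *Under $\nu^\varepsilon_{t,x}\otimes\nu^{\varepsilon'}_{t,y}$, all exponential moments of $A^1_{\delta,\delta'}$ are bounded, and $\|A^N_{\delta,\delta'}\|_2\to0$ as $N\to\infty$. Both statements are uniform in $t\le T$, $x,y$, $\varepsilon,\varepsilon'\ge0$ and $\delta,\delta'>0$.*

*Proof.* The functionals are bounded and continuous for fixed $\delta,\delta'$. So it suffices to treat $\varepsilon,\varepsilon'>0$.

Cut $[0,t]$ into $\lceil T/L_0\rceil$ equal pieces. By (4.3), (5.1) and Proposition 5.2,
$$\|A^N\|_2\le C\big(\Theta_N(L_0)^{1/2}+|\mu_N|\big)\to0.$$

Now let $N=1$ and $L\le L_0$. Consider the adapted process $X_s=A_s(z)$, $s\le L$, under $\boldsymbol\nu_L$. By (4.3), the conditional law of the piece on $[s,L]$ given the past is at most $C\boldsymbol\nu_{L-s}$. Hence (5.1) and Proposition 5.2 give
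$$
E\big[|X_L-X_s|\,\big|\,\mathcal F_s\big]\le C\big(\Theta_1(L)^{1/2}+L^{2H}\big)=:c(L).
$$

The process $X$ is Lipschitz, with a deterministic constant depending on $\delta,\delta'$. So its increments are at most $c(L)$ on a fine enough grid. Given $\lambda$, choose $n\ge T/L_0$ such that $10\lambda\,c(T/n)\le1$. Lemma A.2 gives
$$\sup_z\boldsymbol\nu_{t/n}\big(e^{\lambda|A_{t/n}(z)|}\big)\le10.$$

Finally, cut $[0,t]$ into $n$ equal pieces, apply (4.3) and (5.1), and integrate the pieces from last to first. This yields $\boldsymbol\nu_t(e^{\lambda|A_t(z)|})\le10^ne^{Cn(1+\lambda)}$. ∎

**Theorem 5.4.** *Let $H\in(0,\frac12)$, and assume (S) and (1.5). Then the renormalized Feynman–Kac formula holds with constant counterterms. For $H<\frac14$ one can take $c_\varepsilon=\log Z^\varepsilon_1$.*

*Proof.* If $H\ge\frac14$, Theorem 3.2 applies. So let $H<\frac14$. Statement 1 of Definition 2.1 is part of Proposition 4.4.

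*Step 1. Bounds.* By (4.6), the right side of (2.4) equals $\pi\big(e^F\prod_iu_0(\omega^i_t)\big)$, where $\pi=\bigotimes_i\nu^{\varepsilon_i}_{t,x_i}$ and
$$
F=\sum_i\Big(\ell_{\varepsilon_i}(t)+\tfrac12\mathcal R^1_{\varepsilon_i,\varepsilon_i}(\omega^i,\omega^i)\Big)+\sum_{i<j}\Gamma_{\delta_i,\delta_j}(\omega^i,\omega^j).
$$
Use (4.1) with $N=1$. Lemma 4.3(c), Propositions 4.4 and 5.3, and Hölder's inequality show that all exponential moments of $F$ are bounded.

*Step 2. Continuous $u_0$.* Given $\theta>0$, choose $N$ with $\|A^N\|_2\le\theta$. By Proposition 4.4(b), $\Gamma_{\delta,\delta'}$ is within $L^2$-distance $2\theta$ of a fixed continuous functional, for all small $\delta,\delta'$ and all $\varepsilon,\varepsilon'\ge0$.

Taking $\varepsilon=\varepsilon'=0$ shows that $\Gamma_{\delta,\delta}$ has a limit $\Gamma$. The same kind of approximation holds for $F$. So Lemma A.3 shows that (2.4) converges to the right side of (2.5) when $u_0$ is continuous.

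*Step 3. Measurable $u_0$.* Approximate $u_0$ in $L^2_{\rm loc}$ by uniformly bounded continuous functions. By Lemma 4.3(a) and (b), the approximation also converges in $L^2$ of the endpoint laws, uniformly in $\varepsilon\ge0$. Step 1 and Cauchy–Schwarz then extend Step 2 to $u_0$. Remark 2.2 concludes the proof. ∎

## 6. Necessity of the condition and examples

**Theorem 6.1.** *Assume (S), and suppose that (1.5) fails. Let $u_0\equiv1$, and let $c_\varepsilon$ be any constants. Then for all $t>0$ and all $x$,*
$$\frac{E[u^\varepsilon(t,x)^2]}{(E\,u^\varepsilon(t,x))^2}\longrightarrow\infty .$$
*In particular, $u^\varepsilon(t,x)$ has no nonzero limit in $L^2(\Omega)$.*

*Proof.* The ratio does not depend on $c_\varepsilon$, so take $c_\varepsilon=\log Z_1^\varepsilon$. By Proposition 4.4, the denominator converges. We show that the numerator diverges.

*Step 1. Localization in time.* Let $f=\rho_\varepsilon*(\mathbf 1_{[0,t]}\Phi(\omega))$, and define $f'$ similarly from $\omega'$. The standard formula for Wiener integrals with respect to fractional Brownian motion gives
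$$
\Gamma_{\varepsilon,\varepsilon}(\omega,\omega')=\frac{H(1-2H)}2\iint_{\mathbb R^2}|s-s'|^{2H-2}\langle f_s-f_{s'},f'_s-f'_{s'}\rangle\,ds\,ds' . \tag{6.1}
$$

For a dyadic interval $J\subset[0,t]$ with halves $J^-,J^+$, put $h_J=\mathbf 1_{J^-}-\mathbf 1_{J^+}$ and $Y_J^\varepsilon(\omega)=\int h_Jf\,ds$. Cauchy–Schwarz gives
$$\|Y^\varepsilon_J\|^2\le\iint_{J^-\times J^+}\|f_s-f_{s'}\|^2\,ds\,ds',$$
and the same holds for linear combinations of functions $f$. The rectangles $J^-\times J^+$ do not overlap. Hence, for any finite family of intervals $J$, the kernel
$$\Gamma_{\varepsilon,\varepsilon}-H(1-2H)\sum_J|J|^{2H-2}\langle Y^\varepsilon_J(\omega),Y^\varepsilon_J(\omega')\rangle$$
is positive semidefinite.

Products of such kernels are positive semidefinite. Therefore so is
$$e^{\Gamma_{\varepsilon,\varepsilon}}-c\sum_J|J|^{4H-4}\langle Y_J^\varepsilon(\omega),Y_J^\varepsilon(\omega')\rangle^2,$$
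for some $c>0$ depending only on $H$. Its integral against $\mathbf Q^\varepsilon_{t,x}\otimes\mathbf Q^\varepsilon_{t,x}$ is thus nonnegative.

As $\varepsilon\to0$, $Y^\varepsilon_J$ converges locally uniformly to $Y_J=\int h_J(s)\Phi(\omega_s)\,ds$. Using (2.4) and Proposition 4.4, and then enlarging the family, we get
$$
\liminf_{\varepsilon\to0}E[u^\varepsilon(t,x)^2]\ge c\sum_J|J|^{4H-4}\,(\nu^0_{t,x})^{\otimes2}\big(\langle Y_J(\omega),Y_J(\omega')\rangle^2\big). \tag{6.2}
$$

*Step 2. A single interval.* Let $J=[s,s+L]$. Since $\int h_J=0$, the inner product in (6.2) can be written in terms of $\mu$. Apply (4.3) with cuts at $s$ and $s+L$. The expectation in (6.2) is then at least
$$
c\iint|\hat\nu^0_s(\xi-\eta)|^2\,\big|\nu^0_L\big(y(\xi)\overline{y(\eta)}\big)\big|^2\,\mu(d\xi)\mu(d\eta),
$$
where $y(\xi)=\int_0^Lh_{[0,L]}(r)e^{i\xi\cdot\omega_r}dr$.

By scaling, $\mathbf P_L(y(\xi)\overline{y(\eta)})=L^2w(\sqrt L\xi,\sqrt L\eta)$. The function $w$ is continuous, and $w(\xi,\xi)>0$ for $\xi\ne0$. Since $\|y(\xi)\overline{y(\eta)}\|_{\mathcal A}\le L^2$, replacing $\mathbf P_L$ by $\nu_L^0$ changes this expectation by at most $CL^{2+2H}$.

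So there are $c_1\in(0,\frac12)$ and $N_0$ such that $|\nu^0_L(y(\xi)\overline{y(\eta)})|\ge cL^2$ whenever
$$|\xi|\ge N_0,\qquad|\xi-\eta|\le c_1|\xi|,\qquad1\le\sqrt L|\xi|<2 .$$
By Lemma 4.3(a) and symmetry, we also have $\hat\nu^0_s(\zeta)\ge1-Cs|\zeta|^2$.

*Step 3. Summation.* Increase $N_0$ so that $L\le t/2$ above. For each such pair $(\xi,\eta)$, fix a dyadic $L$ with $1\le\sqrt L|\xi|<2$. At least $c\,L^{-1}(1+|\xi-\eta|^2)^{-1}$ dyadic intervals of length $L$ satisfy $\hat\nu_s^0(\xi-\eta)\ge\frac12$.

Since $L^{4H-1}\asymp(|\xi||\eta|)^{1-4H}$, the right side of (6.2) dominates a positive multiple of the integral in (1.5) over the region $\{|\xi|\ge N_0,\ |\xi-\eta|\le c_1|\xi|\}$.

Outside this region $|\xi||\eta|\le C(1+|\xi-\eta|^2)$, so the integrand of (1.5) is bounded there. As $\mu_1$ is finite, the integral over the region must be infinite. ∎

**Corollary 6.2.** *Let $\alpha\in(0,1)$ and $H\in(0,\frac12)$.*

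(a) *For $Q(x,y)=\sum_{j\ge1}2^{-2\alpha j}\cos(2^j(x_1-y_1))$, the renormalized formula holds with constant counterterms if and only if $2H+\alpha>\frac12$. Thus the range in Theorem 3.2 is optimal.*

(b) *For $Q(x,y)=\frac12(|x|^{2\alpha}+|y|^{2\alpha}-|x-y|^{2\alpha})$ and $d=1$, it holds with constant counterterms if and only if $2H+\alpha>\frac14$. For $d\ge2$ it holds for all $H$ and $\alpha$.*

*Proof.* Both covariances satisfy (S) with exponent $\alpha$.

In (a), the diagonal $\xi=\eta$ contributes a multiple of $\sum_j2^{j(2-8H-4\alpha)}$ to (1.5). This diverges when $2H+\alpha\le\frac12$. The converse is Theorem 3.2.

In (b), $\mu(d\xi)=c|\xi|^{-d-2\alpha}d\xi$. Only the region $|\xi-\eta|\le|\xi|/2$ matters. There, the dyadic shell $|\xi|\asymp N$ contributes an amount of order
$$N^{2-4(2H+\alpha)-d}\int_{|\zeta|\le N}\frac{d\zeta}{1+|\zeta|^2}.$$
This is of order $N^{1-4(2H+\alpha)}$ if $d=1$, and at most $CN^{-4(2H+\alpha)}\log N$ if $d\ge2$. Apply Theorems 5.4 and 6.1. ∎

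For $\alpha<\frac12$, the covariance in (a) is bounded and $2\alpha$-Hölder. So the threshold $H>\frac14-\frac\gamma4$ is also optimal within the class considered in [15].

**Remark 6.3.** The counterterm cannot be omitted in these examples when $2H+\alpha\le1$. Take $c_\varepsilon=0$ and $u_0\equiv1$. Jensen's inequality, (6.1) and Fatou's lemma give
$$
\liminf_{\varepsilon\to0}\log E\,u^\varepsilon(t,x)\ge c\int\!\!\int_0^{t/2}r^{2H-2}\big(1-e^{-r|\xi|^2/2}\big)\,dr\,\mu(d\xi)\ge c'\int|\xi|^{2-4H}\mu_1(d\xi).
$$
The last integral is infinite in both examples.

## Appendix

**Lemma A.1.** *For $\delta,\delta'>0$, the kernel $k_{\delta,\delta'}$ is bounded, and (2.1) and (2.2) hold.*

*Proof.* Suppose $\delta'\le\delta$. Then $k_{\delta,\delta'}=-q_\delta*\rho_{\delta'}$, where
$$q_\delta(r)=\frac{\Lambda_{0,0}(r+\delta)-\Lambda_{0,0}(r-\delta)}{2\delta}.$$
We have $\|q_\delta\|_{L^1}=C\delta^{2H-1}$ by scaling, so $k$ is bounded. Also $|q_\delta(r)|\le C\delta^{2H-2}$ for $|r|\le\frac34\delta$, and $|q_\delta(r)|\le C|r|^{2H-2}$ for $|r|\ge2\delta$.

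It follows that $\|k\|_{L^1}\le C\delta^{2H-1}$ and that $|k(r)|\le Cr^{2H-2}$ for $r\ge4\delta$. Moreover $|k|\le C\delta^{2H-2}$ on $[0,\delta/2]$. For this last bound, use the pointwise estimate on $q_\delta$ if $\delta'\le\delta/4$, and the $L^1$ estimate otherwise.

Together these estimates give $\int_L^{2L}|k|\le CL^{2H-1}$ for every $L>0$. Summing over dyadic intervals proves (2.1). Since $k_{\delta,\delta'}\to k_{0,0}$ locally uniformly on $(0,\infty)$, (2.2) follows. ∎

The next lemma is a form of the John–Nirenberg inequality (see [11]).

**Lemma A.2.** *Let $(X_j)_{0\le j\le n}$ be adapted, with $X_0=0$. Suppose that $|X_j-X_{j-1}|\le c$ and $E[|X_n-X_j|\mid\mathcal F_j]\le c$ for all $j$. Then $Ee^{|X_n|/(10c)}\le10$.*

*Proof.* Let $E_l=\{\max_j|X_j|>5cl\}$. Let $\tau_l$ be the first time at which $|X_j|>5cl$, or $n$ if there is no such time. The hypothesis gives
$$E\big[|X_{\tau_{l+1}}-X_{\tau_l}|\,\big|\,\mathcal F_{\tau_l}\big]\le2c.$$
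On $E_{l+1}$ this increment is at least $4c$. Hence $P(E_{l+1})\le\frac12P(E_l)$. The expectation is therefore at most $\sum_{l\ge0}2^{-l}e^{(l+1)/2}\le10$. ∎

**Lemma A.3.** *Let $\pi_n\to\pi$ weakly be probability measures on a Polish space, and let $F_n$ be measurable with $\sup_n\pi_n(e^{2F_n})<\infty$. Suppose that for every $\theta>0$ there is a continuous $F^\theta$ with*
$$\limsup_n\|F_n-F^\theta\|_{L^2(\pi_n)}\le\theta.$$
*Then $F^\theta$ converges in $\pi$-probability to some $F$, and $\pi_n(Ge^{F_n})\to\pi(Ge^F)$ for every bounded continuous $G$.*

*Proof.* By lower semicontinuity, $\|F^\theta-F^{\theta'}\|_{L^2(\pi)}\le\theta+\theta'$. So $F$ exists. For each $\theta$, the pair $(G,F^\theta)$ under $\pi_n$ converges in law to the same pair under $\pi$. By the converging-together theorem [1, Theorem 3.2], $(G,F_n)$ converges in law to $(G,F)$. The variables $Ge^{F_n}$ are uniformly integrable, which gives the claim. ∎
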